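# A short self-contained proof that Gaussian projections preserve persistent homology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lotz proved that a Gaussian projection, into a dimension governed by Gaussian width, approximately preserves Vietoris–Rips, Čech and Delaunay persistent homology. His proof rests on Gordon's comparison inequalities, Gaussian concentration, Kirszbraun's intersection property and the persistent nerve lemma. We give a proof that quotes none of these and loses nothing in the constants. It uses the formula for a variance in terms of pairwise distances, one Gaussian interpolation, and the fact that an interval containing numbers of both signs contains zero.

## 1. Statement and background

Let $X\subset\mathbb R^d$ be finite and let $r\ge0$. A subset $\sigma\subseteq X$ is a simplex of

- the *Vietoris–Rips complex* $R_r(X)$ if its diameter is at most $2r$;
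- the *Čech complex* $C_r(X)$ if the radius $\rho(\sigma)$ of its smallest enclosing ball is at most $r$;
- the *Delaunay (alpha) complex* $D_r(X)$ if some $z\in\mathbb R^d$ satisfies $\|x-z\|=\operatorname{dist}(z,X)\le r$ for all $x\in\sigma$.

Thus $D_r(X)$ is, as usual, the nerve of the $r$-balls clipped to their Voronoi cells. We do not assume general position.

Fix a degree and a coefficient field for homology $H$. Two persistence modules $(H(K_r))_r$ and $(H(L_r))_r$ are *multiplicatively $c$-interleaved* if there are maps $H(K_r)\to H(L_{cr})$ and $H(L_r)\to H(K_{cr})$, natural in $r$, whose composites are the maps induced by inclusion.

The *Gaussian width* of $T\subset\mathbb R^d$ is $w(T)=\mathbb E\sup_{p\in T}\langle g,p\rangle$, where $g$ is a standard Gaussian vector in $\mathbb R^d$.

**Theorem.** *Let $M\subseteq\mathbb R^d$ have at least two points, let $T=\{(x-y)/\|x-y\|: x,y\in M,\ x\ne y\}$, and let $\varepsilon,\delta\in(0,1)$. Suppose that*
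$$m\ \ge\ \frac{\big(w(T)+\sqrt{2\log(2/\delta)}\big)^2}{\varepsilon^2},$$
*and let $G$ be an $m\times d$ matrix with independent $N(0,1/m)$ entries. With probability at least $1-\delta$, for every finite $X\subseteq M$ and each $K\in\{R,C,D\}$, the modules $H(K_r(X))$ and $H(K_r(GX))$ are multiplicatively $(1-\varepsilon)^{-1}$-interleaved.*

This contains the main theorem of Lotz [11, Theorem 1.1], which is stated for a fixed $X$ and with an additional $+1$ in the bound on $m$.

### Previous proofs

Sheehy [12] and Kerber and Raghvendra [7] obtained such results with $m$ of order $\varepsilon^{-2}\log|X|$. Lotz's proof of the Gaussian-width bound follows Sheehy's outline and has three parts.

1. **Distances are preserved.** This is quoted from Gordon [6]. It is proved by a Gaussian min–max comparison theorem, followed by the Gaussian concentration theorem. Khaoulani [8] showed that both of Gordon's bounds in expectation follow from one inequality for Lipschitz functions $f$, by taking $f=\pm\|\cdot\|$. Concentration is then still needed to get the tails.
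2. **Enclosing radii are preserved.** This is Kirszbraun's intersection property [9]. Lotz proves it from a separating-hyperplane lemma and a variance identity.
3. **Čech and Delaunay persistence agree.** This is quoted as a consequence of the nerve theorem. It needs a functorial version for closed covers, as in [2]. For points in general position it also follows from the collapsing theorem of Bauer and Edelsbrunner [3, Theorems 5.9 and 5.10], whose proof uses Karush–Kuhn–Tucker conditions and generalized discrete Morse theory.

The later extension by Arya, Boissonnat, Dutta and Lotz [1] also takes parts 1 and 3 from the literature.

### What is new

We keep this outline and replace its two substantial inputs by short direct arguments.

- **Part 1 becomes a single interpolation (Lemma 2).** It gives comparison and concentration together, for both tails, with no min–max theorem. The inequality itself also follows from [8] and concentration; the contribution is the proof. We borrow the log-sum-exp smoothing from Chatterjee's proof of the Sudakov–Fernique inequality [4], and the interpolation from the martingale proof of concentration, which goes back to [5].
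- **Part 3 becomes an observation about an interval (Lemma 3).** We use the selective Delaunay complexes of [3], but no optimization, Morse theory, nerve theorem or general position. To my knowledge this argument is new. It does not give the single gradient for all $r$ constructed in [3], which is not needed here.

For part 2 we use the classical formula for the enclosing radius as a maximal variance (see, for example, [10]). Its proof takes a few lines and needs no separation argument.

We also treat the variance $1/m$ exactly as stated. The distance estimate invoked in [11, Theorem 3.1] is for the slightly larger variance $1/(\mathbb E\|h\|)^2$, where $h\sim N(0,I_m)$.

Beyond calculus and Markov's inequality, we use only the fact that an elementary simplicial collapse does not change homology.

## 2. Variance and enclosing balls

For finitely many vectors $x_i$ in a Euclidean space and probability weights $\pi_i$, put
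$$V_\pi(x_i)\ =\ \sum_i\pi_i\|x_i\|^2-\Big\|\sum_i\pi_ix_i\Big\|^2\ =\ \frac12\sum_{i,j}\pi_i\pi_j\|x_i-x_j\|^2. \tag{1}$$
The second equality follows by expanding the squares. It shows that the variance is translation invariant and is *monotone in the pairwise distances*. We use this monotonicity twice, once for data points and once for gradients.

**Lemma 1.** $\rho(\{x_1,\dots,x_n\})^2=\max_\pi V_\pi(x_i)$.

*Proof.* With the origin at the centre of the smallest enclosing ball, $V_\pi(x_i)\le\sum_i\pi_i\|x_i\|^2\le\rho^2$ for every $\pi$.

Conversely, let $\pi$ attain the maximum $V$, and put the origin at $\sum_i\pi_ix_i$. For $0<s<1$, the weights $(1-s)\pi+se_j$ have variance $(1-s)V+s(1-s)\|x_j\|^2$. This is at most $V$, so $(1-s)\|x_j\|^2\le V$. Letting $s\to0$ gives $\|x_j\|^2\le V$ for every $j$. Hence $\rho^2\le V$. ∎

## 3. One Gaussian interpolation

Let $A\in\mathbb R^{m\times d}$, $h\in\mathbb R^m$ and $g\in\mathbb R^d$ have independent $N(0,1)$ entries. Matrices carry the Frobenius norm. For a standard Gaussian vector $\xi$ and $s>0$, integration by parts gives the heat equation
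$$\frac{d}{ds}\,\mathbb E\,\Phi(\sqrt s\,\xi)=\frac1{2\sqrt s}\,\mathbb E\langle\xi,\nabla\Phi(\sqrt s\,\xi)\rangle=\frac12\,\mathbb E\,\Delta\Phi(\sqrt s\,\xi), \tag{2}$$
whenever $\Phi$ is smooth and it and its derivatives grow at most exponentially.

**Lemma 2.** *Let $S\subset\mathbb R^d$ be a nonempty finite set of unit vectors, let $f:\mathbb R^m\to\mathbb R$ be $1$-Lipschitz, and let $t>0$. Then*
$$\mathbb E\exp\Big(t\max_{p\in S}f(Ap)\Big)\ \le\ \exp\Big(t\,\mathbb Ef(h)+t\,w(S)+\frac{t^2}2\Big).$$

*Proof.* Convolution with a narrow smooth bump keeps $f$ $1$-Lipschitz and changes it uniformly by as little as we wish. So assume that $f$ is smooth, with bounded derivatives of each positive order.

Fix $\beta>0$. For $B\in\mathbb R^{m\times d}$ and $y=(a,b)\in\mathbb R^m\times\mathbb R^d$, define
$$Z_p(B,y)=f(Bp+a)+\langle b,p\rangle,\qquad F=\frac1\beta\log\sum_{p\in S}e^{\beta Z_p}.$$
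Then $\max_pZ_p\le F\le\max_pZ_p+\beta^{-1}\log|S|$. The derivatives of $F$ of each positive order are bounded, which justifies differentiating under the expectations below.

*Step 1: two pointwise bounds.* We claim that
$$\|\nabla_BF\|\le1,\qquad \Delta_BF\le\Delta_yF. \tag{3}$$
Let $\pi_p=e^{\beta Z_p}/\sum_qe^{\beta Z_q}$. Differentiating in either group of variables, $B$ or $y$, gives
$$\nabla F=\sum_p\pi_p\nabla Z_p,\qquad \Delta F=\sum_p\pi_p\Delta Z_p+\beta\,V_\pi(\nabla Z_p).$$
Write $v_p=(\nabla f)(Bp+a)$, so that $\|v_p\|\le1$. Since $\|p\|=1$,
$$\nabla_BZ_p=v_pp^{\mathsf T},\qquad \nabla_yZ_p=(v_p,p),\qquad \Delta_BZ_p=(\Delta f)(Bp+a)=\Delta_yZ_p.$$
The first bound in (3) follows at once. For the second, note that for $p,q\in S$,
$$\|v_pp^{\mathsf T}-v_qq^{\mathsf T}\|^2=\|v_p-v_q\|^2+\langle v_p,v_q\rangle\,\|p-q\|^2\ \le\ \|(v_p,p)-(v_q,q)\|^2.$$
By (1), $V_\pi(\nabla_BZ_p)\le V_\pi(\nabla_yZ_p)$. This proves (3).

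*Step 2: interpolation.* Let $\gamma=(h,g)$. For $0\le s\le1$, put
$$u(s,B)=\mathbb E\,F(B,\sqrt{1-s}\,\gamma),\qquad \psi(s)=\mathbb E\,e^{t\,u(s,\sqrt sA)}.$$
By (2) and (3), $\partial_su+\frac12\Delta_Bu\le0$ and $\|\nabla_Bu\|\le1$. Applying (2) again, for $0<s<1$,
$$\psi'(s)=\mathbb E\Big[e^{tu}\Big(t\big(\partial_su+\tfrac12\Delta_Bu\big)+\tfrac{t^2}2\|\nabla_Bu\|^2\Big)\Big]\ \le\ \frac{t^2}2\,\psi(s).$$
Since $\psi$ is continuous on $[0,1]$, we get $\psi(1)\le e^{t^2/2}\psi(0)$. At the endpoints,
$$\psi(1)=\mathbb E\,e^{tF(A,0)}\ge\mathbb E\,e^{t\max_pf(Ap)},\qquad \psi(0)=e^{t\,\mathbb EF(0,\gamma)}\le e^{t(\mathbb Ef(h)+w(S)+\beta^{-1}\log|S|)}.$$
Let $\beta\to\infty$. ∎

## 4. From Čech to Delaunay

An *elementary collapse* removes a nonempty simplex that is properly contained in exactly one simplex, together with that simplex. It is a deformation retraction.

**Lemma 3.** *For every finite $X\subset\mathbb R^d$ and every $r\ge0$, the complex $C_r(X)$ collapses onto $D_r(X)$. Hence the inclusions $D_r(X)\subseteq C_r(X)$ induce an isomorphism of persistence modules.*

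*Proof.* Let $\mathcal Q$ be the set of functions $\varphi(x)=\|x-z\|^2-\alpha$ with $z\in\mathbb R^d$ and $\alpha\le r^2$. These are exactly the functions of the form $\|x\|^2+(\text{affine})$ that are everywhere at least $-r^2$. So $\mathcal Q$ is convex.

For $E\subseteq X$, define the simplicial complex
$$L(E)=\{\sigma\subseteq X:\ \text{some }\varphi\in\mathcal Q\text{ has }\varphi\le0\text{ on }\sigma\text{ and }\varphi\ge0\text{ on }E\}.$$
From the definitions, $L(\emptyset)=C_r(X)$ and $L(X)=D_r(X)$. Write $E+v$ for $E\cup\{v\}$. It suffices to show that $L(E)$ collapses onto its subcomplex $L(E+v)$ for each $v\in X\setminus E$.

Fix $\sigma\subseteq X\setminus\{v\}$. By convexity,
$$I=\{\varphi(v):\ \varphi\in\mathcal Q,\ \varphi\le0\text{ on }\sigma,\ \varphi\ge0\text{ on }E\}$$
is an interval, possibly empty. It determines four memberships:

| Simplex | lies in $L(E)$ if and only if | lies in $L(E+v)$ if and only if |
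|---|---|---|
| $\sigma$ | $I\neq\emptyset$ | $I$ meets $[0,\infty)$ |
| $\sigma+v$ | $I$ meets $(-\infty,0]$ | $0\in I$ |

Because $I$ is an interval, each of $\sigma$ and $\sigma+v$ lies in $L(E)\setminus L(E+v)$ exactly when $\emptyset\ne I\subseteq(-\infty,0)$. This never happens for $\sigma=\emptyset$, since then $\varphi(x)=\|x-v\|^2$ shows that $0\in I$. So $L(E)\setminus L(E+v)$ is a disjoint union of pairs $\{\sigma,\sigma+v\}$ with $\sigma\ne\emptyset$.

Remove these pairs in order of decreasing $|\sigma|$. When we reach $\sigma$, any remaining simplex $\tau\supseteq\sigma$ lies outside the complex $L(E+v)$, and so belongs to a remaining pair. By maximality, $\tau\setminus\{v\}=\sigma$. Thus each removal is an elementary collapse.

The inclusions $D_r(X)\subseteq C_r(X)$ therefore induce isomorphisms in homology. Being inclusions, they commute with increasing $r$. ∎

## 5. Proof of the theorem

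Write $G=A/\sqrt m$, $c=(1-\varepsilon)^{-1}$ and $t=\sqrt{2\log(2/\delta)}$. The hypothesis says that $w(T)+t\le\varepsilon\sqrt m$. In particular $t\le\varepsilon\sqrt m$. Also $t^2\ge\log4$.

**Distances.** In polar coordinates, $\mu_m:=\mathbb E\|h\|=\sqrt2\,\Gamma(\frac{m+1}2)/\Gamma(\frac m2)$, so $\mu_m\mu_{m+1}=m$. Since $\mu_k^2\le k$ for all $k$, we have the usual bounds
$$\sqrt m\ \ge\ \mu_m\ \ge\ \frac m{\sqrt{m+1}}\ \ge\ \sqrt m-\frac1{2\sqrt m}.$$

Let $S\subseteq T$ be finite and nonempty. Since $w(S)\le\varepsilon\sqrt m-t$, Lemma 2 and Markov's inequality give, for every real $\eta$,
$$\mathbb P\Big(\max_{p\in S}f(Ap)>\mathbb Ef(h)+\varepsilon\sqrt m+\eta\Big)\ \le\ e^{-t^2/2-t\eta}\ =\ \frac\delta2\,e^{-t\eta}.$$
Taking $f=-\|\cdot\|$ and $\eta=-1/(2\sqrt m)$ gives
$$\mathbb P\Big(\min_{p\in S}\|Gp\|<1-\varepsilon\Big)\le\frac\delta2\,e^{t/(2\sqrt m)}\le\frac\delta2\,e^{\varepsilon/2}.$$
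Taking $f=\|\cdot\|$ and $\eta=\varepsilon^2\sqrt m$, and using $1+\varepsilon+\varepsilon^2\le c$, gives
$$\mathbb P\Big(\max_{p\in S}\|Gp\|>c\Big)\le\frac\delta2\,e^{-t\varepsilon^2\sqrt m}\le\frac\delta2\,e^{-\varepsilon t^2}\le\frac\delta2\,4^{-\varepsilon}.$$
The convex function $e^{\varepsilon/2}+4^{-\varepsilon}$ equals $2$ at $\varepsilon=0$ and $\sqrt e+\frac14<2$ at $\varepsilon=1$. So the two probabilities sum to at most $\delta$.

Now let $S$ increase to a countable dense subset of $T$. It follows that, with probability at least $1-\delta$,
$$c^{-1}\|x-y\|\le\|Gx-Gy\|\le c\,\|x-y\|\qquad\text{for all }x,y\in M. \tag{4}$$

**Interleaving.** Assume (4), and let $X\subseteq M$ be finite. Then $G$ is injective on $X$, so we may identify the vertex sets $X$ and $GX$.

By (4), $G$ changes the diameter of each nonempty $\sigma\subseteq X$ by a factor of at most $c$ in either direction. By (1) and Lemma 1, the same holds for $\rho(\sigma)$. Hence, for $K=R$ and $K=C$ and all $r\ge0$,
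$$K_r(X)\subseteq K_{cr}(GX),\qquad K_r(GX)\subseteq K_{cr}(X).$$
Diagrams of inclusions commute, so applying $H$ gives a multiplicative $c$-interleaving.

Finally, Lemma 3, applied to $X\subset\mathbb R^d$ and to $GX\subset\mathbb R^m$, identifies the Delaunay modules with the Čech modules. So they are $c$-interleaved as well. ∎
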